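\documentclass[journal,onecolumn,12pt]{IEEEtran}

\usepackage{mathtools,amssymb,amsthm}
\allowdisplaybreaks
\def\FF{\mathbf F}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\def\lowl{\bigl[\begin{smallmatrix}1&0\\\omega&1\end{smallmatrix}\bigr]}
\def\br#1{\langle#1\rangle}
\DeclareMathOperator\TEC{TEC}
\DeclareMathOperator\BEC{BEC}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Accelerated Polarization via a Single Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The scaling exponent of a polar code tells how quickly its rate
approaches capacity. Duursma, Gabrys, Guruswami, Lin, and Wang showed
that, on erasure channels, a $2\times2$ kernel over $\FF_4$ has scaling
exponent below $3.451$, compared with about $3.627$ for the binary
kernel. Their proof follows the trajectories of the synthetic channels
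into a trapping region and ends with an inequality that is checked
numerically.

We give a short proof that needs no trapping region. One monomial in the
entropy, the capacity, and the edge mass of a channel shrinks on average
by a fixed factor at every step of polarization. This is shown with the
AM--GM inequality and arithmetic that can be done by hand. The resulting
bound is $3.45$, and it holds for every tetrahedral erasure channel of
positive edge mass.
\end{abstract}

\begin{IEEEkeywords}
Polar code, scaling exponent, Lyapunov function, tetrahedral erasure
channel.
\end{IEEEkeywords}

\section{Introduction}

How long must a code be if its rate is to come close to capacity? For
Ar\i kan's polar codes \cite{Ari09}, the gap to capacity at length $N$
is $O(N^{-1/\mu})$ for some finite $\mu$ \cite{HAU14,GuX15}, and the
best such $\mu$ is known as the \emph{scaling exponent}. Over the binary
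erasure channel (BEC), numerical work gives $\mu\approx3.627$
\cite{KMT10}, and it is proved that $3.579\leq\mu\leq3.639$
\cite{HAU14,MHU16}.

Upper bounds on $\mu$ usually come from a potential, or Lyapunov
function. One step of polarization replaces a channel by two children.
If the average potential of the children is at most $\lambda$ times that
of the parent, then only about a $\lambda^n$ fraction of the channels
are unpolarized after $n$ steps. This method was developed by
Hassani--Alishahi--Urbanke \cite{HAU14} and Mondelli--Hassani--Urbanke
\cite{MHU16}, and Pfister--Urbanke \cite{PfU19} carried it to large
alphabets. A typical potential is a power of $H(1-H)$, where $H$ is the
erasure probability.

To lower $\mu$, one can enlarge the kernel \cite{FaV14,YFV19}. Duursma,
Gabrys, Guruswami, Lin, and Wang \cite{DGG22} proved that one can
enlarge the alphabet instead. They apply Mori--Tanaka's kernel $\lowl$
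over $\FF_4$ \cite{MoT14} to a pair of BECs. The synthetic channels then
belong to a family that they call \emph{tetrahedral erasure channels}
(TECs); the same family appears in \cite{LYH22}. Besides its entropy
$H$, a TEC has an \emph{edge mass} $E$, the probability that it reveals
exactly one of two bits. Their insight is that edge mass speeds up
polarization, and that polarization in turn replenishes the ratio
$Q=E/(H(1-H))$. They conclude that $\mu<3.451$.

That proof, the only one we know of, uses a potential that depends on
$H$ alone. Such a potential gains over the BEC only when $Q$ is large,
so $Q$ has to be controlled along every trajectory. To that end,
\cite{DGG22} shows that TECs become nearly symmetric, that symmetric
TECs are attracted to and trapped in a region of large $Q$, and that
this survives both the remaining asymmetry and the excursions of $H$
toward $0$ and $1$. The final inequality is left to numerical
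verification.

Can one do without following trajectories? One can, by letting the
potential depend on $Q$. We use
\[
    \Psi \coloneqq \Bigl(\frac{H^5(1-H)^5}{E}\Bigr)^{7/44}
    = \bigl(H(1-H)\bigr)^{7/11}\,Q^{-7/44}.
\]
When $Q$ is large, the first factor decays quickly. When $Q$ is small,
it is growing, and the second factor makes up the difference. As a
result, $\Psi$ contracts from the very first step, however asymmetric
the channel may be. This yields the main theorem of \cite{DGG22}, with a
marginally better constant.

\begin{theorem}[main theorem]\label{thm:main}
Let $W$ be a pair of BECs, or any TEC with positive edge mass. Over $W$,
the kernel $\lowl$, where $\omega\in\FF_4\setminus\FF_2$, has scaling
exponent less than $3.45$, and in particular less than $3.451$.
\end{theorem}

The channel model, its recursion, and the functionals $H$, $E$, and $Q$
are taken from \cite{DGG22}, but we assume none of its lemmas. What is
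new here is the potential $\Psi$ and the proof that it contracts. The
sharper estimate $3.328$, which \cite{DGG22} supports by numerical
evidence, is not proved here.

Section~\ref{sec:model} recalls TECs. Section~\ref{sec:synth} computes
their children and states what a bound on the scaling exponent means.
Section~\ref{sec:potential} shows that $\Psi$ contracts, and
Section~\ref{sec:main} deduces Theorem~\ref{thm:main}. The calculations
are written out in two appendices.

\section{The Channel Model}\label{sec:model}

\subsection{Tetrahedral erasure channel}

Identify $\FF_4$ with $\FF_2^2$, and let all inputs be uniform. On input
$(x_1,x_2)$, the channel $\TEC(p,q,r,s,t)$ reveals both bits, only
$x_1$, only $x_1+x_2$, only $x_2$, or nothing, with probabilities $p$,
$q$, $r$, $s$, and $t$, respectively. The receiver knows which case
occurred. In other words, the channel draws a random subspace of the
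$\FF_2$-linear functionals on $\FF_4$ and reveals their values.

A pair of independent BECs with erasure probabilities $\varepsilon$ and
$\varepsilon'$ is the channel
\[
    \TEC\bigl((1-\varepsilon)(1-\varepsilon'),\
    (1-\varepsilon)\varepsilon',\ 0,\
    \varepsilon(1-\varepsilon'),\ \varepsilon\varepsilon'\bigr).
\]

\subsection{Channel functionals}

The \emph{edge mass} and the \emph{entropy} of $W=\TEC(p,q,r,s,t)$ are
\[
    E(W)\coloneqq q+r+s, \qquad H(W)\coloneqq t+\frac{E(W)}2.
\]
Its capacity, in quaternary symbols, is $1-H(W)=p+E(W)/2$. Hence
\begin{equation}\label{eq:E<4v}
    E\leq2\min(H,1-H)\leq4H(1-H).
\end{equation}

Call $W$ \emph{trivial} if $H(W)\in\{0,1\}$, and \emph{admissible} if it
is trivial or $E(W)>0$. Every pair of BECs is admissible, because its
edge mass vanishes only when $\varepsilon=\varepsilon'\in\{0,1\}$. So is
every TEC with $qrs>0$, which is the other case treated by the main
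theorem of \cite{DGG22}.

\section{Channel Synthesis}\label{sec:synth}

\subsection{The two children}

The kernel encodes $(a,b)\in\FF_4^2$ as $(a+\omega b,\,b)$ and sends the
two symbols through independent copies of $W$. The \emph{serial child}
$W^-$ is the channel from $a$ to the two outputs. The \emph{parallel
child} $W^+$ is the channel from $b$ to the two outputs and $a$.

The first copy reveals a subspace $S$ of functionals of $a+\omega b$,
and the second reveals a subspace $S'$ of functionals of $\omega b$.
Multiplication by $\omega$ permutes the three nonzero functionals
cyclically, so $S'$ is distributed like $S$ with $q,r,s$ shifted
cyclically. The receiver learns exactly the functionals of $a$ in
$S\cap S'$. Given $a$, it learns exactly the functionals of $\omega b$
in $S+S'$. Therefore
\begin{equation}\label{eq:children}
\begin{aligned}
    W^-&=\TEC(p^2,\ pq+qr+rp,\ pr+rs+sp,\ ps+sq+qp,\ *),\\
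    W^+&=\TEC(*,\ tq+qr+rt,\ tr+rs+st,\ ts+sq+qt,\ t^2),
\end{aligned}
\end{equation}
where $*$ makes the entries sum to $1$. We ignore the order of the three
middle entries. It never matters, because permuting them in $W$ only
permutes them in the children.

The following way of writing \eqref{eq:children} lets us treat all
ratios $q:r:s$ at once.

\begin{proposition}[evolution]\label{pro:evolve}
Suppose that $E\coloneqq E(W)>0$, and put
\[
    x\coloneqq H(W),\quad y\coloneqq1-x,\quad
    h\coloneqq\frac{qr+rs+sq}{2E},\quad
    \delta\coloneqq\frac E2-h,\quad d\coloneqq\delta^2-h^2.
\]
Then
\begin{equation}\label{eq:evolve}
\begin{aligned}
    H(W^+)&=x^2-d, &\qquad E(W^+)&=2(x-\delta)E,\\
    1-H(W^-)&=y^2-d, & E(W^-)&=2(y-\delta)E,
\end{aligned}
\end{equation}
and
\begin{equation}\label{eq:range}
    0\leq2h\leq\delta\leq\min(x,y)-h,\qquad
    3h^2\leq\tfrac34\delta^2\leq d\leq\delta^2.
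\end{equation}
Both children are admissible.
\end{proposition}

\begin{IEEEproof}
We have $x-\delta=t+h$, $y-\delta=p+h$, and $d=E^2/4-Eh$. By
\eqref{eq:children}, $E(W^+)=2(t+h)E$, and so
$H(W^+)=t^2+(t+h)E=x^2-d$. Exchanging $t$ and $p$ gives the formulas for
$W^-$. Next, $3(qr+rs+sq)\leq E^2$ gives $h\leq E/6$, that is,
$2h\leq\delta$. The rest of \eqref{eq:range} follows from this and
$p,t\geq0$. Finally, $E(W^+)=0$ forces $t=h=0$ and hence $H(W^+)=0$.
Likewise, $E(W^-)=0$ forces $H(W^-)=1$.
\end{IEEEproof}

The children of a trivial TEC are copies of it. Thus all descendants of
an admissible TEC are admissible, and every admissible TEC satisfies
\begin{equation}\label{eq:martingale}
    \frac{H(W^+)+H(W^-)}2=H(W),\quad
    H(W^+)\leq H(W)^2,\quad
    1-H(W^-)\leq(1-H(W))^2.
\end{equation}

\subsection{Channel process}

Let $W_0\coloneqq W$, let $W_{n+1}$ be $W_n^+$ or $W_n^-$ according to
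independent fair coins, and write $H_n\coloneqq H(W_n)$. We say that the
scaling exponent over $W$ is at most $\mu$ if, for all large $n$,
\begin{equation}\label{eq:scaling}
    \PP\bigl\{H_n<\exp\bigl(-e^{n^{1/3}}\bigr)\bigr\}
    >1-H(W)-2^{-n/\mu}.
\end{equation}
This is the estimate sought in \cite[Section~IV-D]{DGG22}. To obtain a
code from it, send information over the synthetic channels counted on
the left and freeze the others. The code has length $2^n$ and gap to
capacity below $2^{-n/\mu}$. A TEC fails to reveal its whole input with
probability $1-p\leq2H$, so successive cancellation fails with
probability at most $2^{n+1}\exp(-e^{n^{1/3}})$, which tends to $0$.

\section{The Potential Contracts at Every Step}\label{sec:potential}

For a TEC with $E(W)>0$, define
\[
    F(W)\coloneqq\frac{\bigl(H(W)(1-H(W))\bigr)^{5/4}}{E(W)^{1/4}},
    \qquad \Psi(W)\coloneqq F(W)^{7/11}.
\]
For a trivial TEC, let $F(W)=\Psi(W)=0$. The heart of the proof is an
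inequality that is linear in $F$.

\begin{lemma}[weighted inequality]\label{lem:weighted}
If $E(W)>0$, $x=H(W)$, and $y=1-x$, then
\[
    (2+5y)F(W^+)+(2+5x)F(W^-)\leq(4+10xy)F(W).
\]
\end{lemma}

Appendix~\ref{pf:weighted} proves Lemma~\ref{lem:weighted}. The three
coefficients depend on the entropy alone, so what remains is a statement
about real numbers. Fix
\[
    \lambda\coloneqq0.81797<0.81798\ldots=2^{-1/3.45}.
\]

\begin{lemma}[removing the weights]\label{lem:unweighted}
Let $x,y,R_+,R_-$ be nonnegative, with $x+y=1$ and
$(2+5y)R_++(2+5x)R_-\leq4+10xy$. Then
$R_+^{7/11}+R_-^{7/11}\leq2\lambda$.
\end{lemma}

Appendix~\ref{pf:unweighted} proves Lemma~\ref{lem:unweighted}. The two
lemmas together give the contraction.

\begin{theorem}[contraction]\label{thm:contract}
Every admissible TEC $W$ satisfies
\[
    \frac{\Psi(W^+)+\Psi(W^-)}2\leq\lambda\Psi(W).
\]
\end{theorem}

\begin{IEEEproof}
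If $W$ is trivial, both sides vanish. Otherwise, by
Lemma~\ref{lem:weighted}, we may apply Lemma~\ref{lem:unweighted} to
$R_\pm=F(W^\pm)/F(W)$.
\end{IEEEproof}

\section{Admissible TECs Polarize Faster}\label{sec:main}

It remains to turn the decay of a potential into a count of good
channels. This step is standard; see \cite{ArT09,GuX15,MHU16,Wan21} for
arguments of the same kind. To keep the paper self-contained,
Appendix~\ref{pf:count} proves the version we need.

\begin{lemma}[counting good channels]\label{lem:count}
Let $W$ be admissible. If $\EE[(H_n(1-H_n))^{7/11}]\leq C\lambda^n$ for
some constant $C$ and all $n$, then
\[
    \PP\bigl\{H_n\leq2^{-2^{\sqrt n}}\bigr\}
    \geq1-H(W)-2^{o(n)}\lambda^n.
\]
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
The channel $W$ is admissible, and hence so is every $W_n$. By
\eqref{eq:E<4v}, admissible TECs satisfy $H(1-H)\leq\sqrt2\,F$. Applying
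Theorem~\ref{thm:contract} $n$ times, we get
\[
    \EE\bigl[(H_n(1-H_n))^{7/11}\bigr]
    \leq2^{7/22}\,\EE[\Psi(W_n)]\leq2^{7/22}\,\Psi(W)\lambda^n.
\]
Since $\lambda<2^{-1/3.45}$, there is a $\mu<3.45$ with
$\lambda<2^{-1/\mu}$. For this $\mu$, Lemma~\ref{lem:count} gives
\eqref{eq:scaling} for all large $n$.
\end{IEEEproof}

\section{Conclusions}

Once the edge mass is built into the potential, the advantage of $\lowl$
over the binary kernel follows from an inequality about one parent and
its two children. The only TECs left out are the nontrivial ones with
$E=0$. They cannot be included, because by \eqref{eq:children} their
entropies follow the recursion of a BEC, whose scaling exponent is at
least $3.579$ \cite{HAU14}.

We chose the exponents and weights to keep the algebra short. Whether a
potential of comparable simplicity can certify the numerical estimate
$3.328$ is a question we leave open.

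\appendices

\section{Proofs for Contracting the Potential}

\subsection{Weighted inequality (Lemma~\ref{lem:weighted})}
\label{pf:weighted}

We use the notation of Proposition~\ref{pro:evolve}, and put
$v\coloneqq xy\in(0,1/4]$ and $R_\pm\coloneqq F(W^\pm)/F(W)$. The plan
is to bound each of $R_\pm$ by a rational function, add the two bounds,
and complete a square in $\delta$.

\begin{IEEEproof}
(A) \emph{One child.} By \eqref{eq:evolve}, passing from $W$ to $W^+$
multiplies $E$ by $2(x-\delta)$, and it multiplies $H(1-H)$ by
\[
    \rho\coloneqq\frac{x^2-d}x\,Y,\qquad\text{where }
    Y\coloneqq1+x+\frac dy.
\]
If $x>\delta$, the AM--GM inequality for four numbers gives
\[
    8R_+=8\Bigl(\rho^3\cdot\frac{\rho^2}{2(x-\delta)}\Bigr)^{1/4}
    \leq6\rho+\frac{\rho^2}{x-\delta}.
\]
To cancel the denominator, let $m\coloneqq(x-\delta)(x+\delta)$. By
\eqref{eq:range}, $m\geq h\cdot5h$ and $h^2\leq d/3$. Hence
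\[
    (x^2-d)^2=(m+h^2)^2
    \leq m\bigl(m+\tfrac{11}5h^2\bigr)
    =m\bigl(x^2-d+\tfrac65h^2\bigr)
    \leq m\bigl(x^2-\tfrac35d\bigr).
\]
It follows that
\[
    8R_+\leq6\rho+(x+\delta)\Bigl(Y^2-\frac{3d}{5x^2}Y^2\Bigr).
\]
This also holds if $x=\delta$, since then $R_+=0$, while $d\leq x^2$
makes the right side nonnegative. Now $0\leq d\leq y^2$ gives
$1+x\leq Y\leq2$, so
\[
    (1+x)^2\leq Y^2=(1+x)^2+(Y+1+x)\frac dy
    \leq(1+x)^2+(3+x)\frac dy.
\]
We conclude that
\begin{equation}\label{eq:one}
    8R_+\leq6\rho+(x+\delta)\bigl((1+x)^2+d\varphi\bigr),\qquad
    \text{where }
    \varphi\coloneqq\frac{3+x}y-\frac{3(1+x)^2}{5x^2}.
\end{equation}
By the symmetry of \eqref{eq:evolve} and \eqref{eq:range}, the same
bound holds for $8R_-$ with $x$ and $y$ exchanged and with $\delta$ and
$d$ unchanged.

(B) \emph{Both children.} For an expression $f(x,y)$, write
\[
    \br f\coloneqq(2+5y)f(x,y)+(2+5x)f(y,x).
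\]
From $x+y=1$, $x^2+y^2=1-2v$, and $x^3+y^3=1-3v$, we obtain this table.
\[
\renewcommand\arraystretch{1.4}
\begin{array}{c|ccccccc}
    f & 1 & x & x^2 & x^3 & 1/y & 1/x & 1/x^2\\\hline
    \br f & 9 & 2+10v & 2+v & 2-v-10v^2 & \frac2v+10 & \frac7v-10
    & \frac7{v^2}-\frac{19}v
\end{array}
\]
Everything in \eqref{eq:one} is a linear combination of these seven
expressions, because
\begin{align*}
    \rho&=x+x^2+\Bigl(\frac1y-\frac1x-2\Bigr)d-\frac{d^2}v,\\
    \varphi&=\frac4y-\frac3{5x^2}-\frac6{5x}-\frac85,\\
    x\varphi&=\frac4y-\frac3{5x}-\frac{26}5-\frac{8x}5.
\end{align*}
The table therefore gives
\begin{align*}
    \br\rho&=4+11v-\Bigl(\frac5v-2\Bigr)d-\frac{9d^2}v,\\
    \br{x(1+x)^2}&=8+11v-10v^2,\\
    \br{(1+x)^2}&=15+21v,\\
    \br{x\varphi}&=\frac{19}{5v}-4-16v,\\
    \br\varphi&=\frac{188}5+\frac{11}v-\frac{21}{5v^2}<18.
\end{align*}
For the last inequality, note that $\br\varphi$ equals $72/5$ at $1/v=4$
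and decreases as $1/v$ grows from there. Let
$T\coloneqq(2+5y)R_++(2+5x)R_-$. Adding up the bounds \eqref{eq:one} for
the two children, we get
\begin{equation}\label{eq:both}
\begin{aligned}
    8T\leq{}&32+77v-10v^2+(15+21v)\delta-\frac{25d}v\\
    &-d\Bigl[\frac6{5v}+16v-\frac{17}2\Bigr]
     -d\Bigl[\frac{54d}v-18\delta+\frac12\Bigr].
\end{aligned}
\end{equation}

(C) \emph{Completing the square.} Both square brackets in
\eqref{eq:both} are nonnegative. The first is at least
$2\sqrt{96/5}-17/2>0$ by AM--GM. Since $d\geq3\delta^2/4$ and
$v\leq1/4$, the second is at least
$162\delta^2-18\delta+1/2=(18\delta-1)^2/2$. Using $d\geq3\delta^2/4$
once more and maximizing over $\delta$, we find
\[
    (15+21v)\delta-\frac{25d}v
    \leq(15+21v)\delta-\frac{75\delta^2}{4v}
    \leq\frac{v(15+21v)^2}{75}
    =3v+(8.4+5.88v)v^2\leq3v+10v^2.
\]
Thus $8T\leq32+80v$, which is the claim.
\end{IEEEproof}

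\subsection{Removing the weights (Lemma~\ref{lem:unweighted})}
\label{pf:unweighted}

We bound the concave function $R^{7/11}$ by two tangent lines whose
slopes are proportional to the given weights.

\begin{IEEEproof}
Put $c_+\coloneqq\frac29(2+5x)$ and $c_-\coloneqq\frac29(2+5y)$. Then
$c_\pm=1\pm\sigma$, where $\sigma\coloneqq\frac59(x-y)$. Let
\[
    \tau\coloneqq c_+c_-=1-\sigma^2=\tfrac4{81}(14+25xy).
\]
For $R\geq0$ and $c>0$, the weighted AM--GM inequality gives
\begin{equation}\label{eq:tangent}
    \Bigl(\frac{11R}7\Bigr)^{7/11}
    =\Bigl(\frac{11R}{7c}\Bigr)^{7/11}\bigl(c^{7/4}\bigr)^{4/11}
    \leq\frac Rc+\frac4{11}c^{7/4}.
\end{equation}
We will average this over $(R,c)=(R_\pm,c_\pm)$. For the first term on
the right, the hypothesis gives
\[
    \frac12\Bigl(\frac{R_+}{c_+}+\frac{R_-}{c_-}\Bigr)
    =\frac{(2+5y)R_++(2+5x)R_-}{9\tau}
    \leq\frac{4+10xy}{9\tau}=\frac9{10}-\frac8{45\tau}.
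\]
For the second term, use the binomial series. We have
$\binom{7/4}2=\frac{21}{32}$ and
$\binom{7/4}4=\frac{35}{2048}<\frac1{50}$, and
$\bigl|\binom{7/4}j\bigr|$ is decreasing for $j\geq2$. Therefore
\[
    \frac{c_+^{7/4}+c_-^{7/4}}2
    =\sum_{k\geq0}\binom{7/4}{2k}\sigma^{2k}
    \leq1+\frac{21}{32}\sigma^2+\frac{\sigma^4}{50(1-\sigma^2)}
    =1+\frac{21}{32}(1-\tau)+\frac{(1-\tau)^2}{50\tau}.
\]
Averaging \eqref{eq:tangent} and multiplying by $11$, we obtain
\[
    11\Bigl(\frac{11}7\Bigr)^{7/11}\,\frac{R_+^{7/11}+R_-^{7/11}}2
    \leq16.365-\Bigl(2.545\,\tau+\frac{422}{225\tau}\Bigr)
    <16.365-4.369=11.996.
\]
The coefficients $16.365$ and $2.545$ are exact. The strict inequality
is AM--GM, since $4\cdot2.545\cdot\frac{422}{225}>19.09>4.369^2$.

Finally,
$(7/11)^7<1.0007\,(3/4)^{11}<(1+\frac1{15000})^{11}(3/4)^{11}
=0.75005^{11}$. So the average of $R_+^{7/11}$ and $R_-^{7/11}$ is less
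than $0.75005\cdot11.996/11<0.81797=\lambda$.
\end{IEEEproof}

\section{Proof for Counting Good Channels (Lemma~\ref{lem:count})}
\label{pf:count}

Besides the hypothesis of the lemma, we use only \eqref{eq:martingale}
and $\lambda>1/2$.

\begin{IEEEproof}
The claim is clear for trivial $W$, so assume $0<H_0<1$. Let
$M_i\coloneqq\min(H_i,1-H_i)$. Call the step from $i$ to $i+1$ a
\emph{squaring} if it takes the parallel child while $H_i\leq1/2$, or
the serial child while $H_i>1/2$. Given the past, each step is a
squaring with probability $1/2$. By \eqref{eq:martingale}, every step
has $M_{i+1}\leq2M_i$, and a squaring has $M_{i+1}\leq M_i^2$.

Put $\ell\coloneqq\lceil\sqrt n\,\rceil$ and
$\varepsilon\coloneqq2^{-2^\ell}$, and take $n$ so large that
$M_0>2^{-\ell}$. Let $K$ be the last index in $\{0,\dotsc,n\}$ with
$M_K>2^{-\ell}$. We claim that $M_n\leq\varepsilon$ if more than $2\ell$
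of the last $n-K$ steps are squarings. To see this, consider
\[
    \Lambda_i\coloneqq-\log_2M_i-(n-i)\in(-\infty,\infty].
\]
This sequence never decreases, and $\Lambda_{K+1}\geq\ell-n$. A squaring
that starts at an index $i>K$ adds at least
$-\log_2M_i\geq\max(\ell,\Lambda_i)$ to it, and there are at least
$2\ell$ such squarings. The first $\ell$ of them raise it to at least
$\ell-n+\ell^2\geq1$, and each of the next $\ell$ at least doubles it.
Hence $\Lambda_n\geq2^\ell$, which proves the claim.

So if $M_n>\varepsilon$, there is a $k\leq n$ such that $M_k>2^{-\ell}$
and at most $2\ell$ of the last $n-k$ steps are squarings. Fix $k$.
Since $(H_k(1-H_k))^{7/11}\geq M_k/2$, Markov's inequality bounds the
probability of the first event by $2^{\ell+1}C\lambda^k$. Given the
first $k$ steps, the second event has probability at most
$(n+1)^{2\ell}2^{-(n-k)}\leq(n+1)^{2\ell}\lambda^{n-k}$. Summing over
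$k$ gives
\[
    \PP\{M_n>\varepsilon\}
    \leq2^{\ell+1}C(n+1)^{2\ell+1}\lambda^n=2^{o(n)}\lambda^n.
\]
Also, $H_0=\EE[H_n]\geq(1-\varepsilon)\PP\{H_n\geq1-\varepsilon\}$, so
$\PP\{H_n\geq1-\varepsilon\}\leq H_0+\varepsilon$. Consequently,
\[
    \PP\{H_n\leq\varepsilon\}\geq1-H_0-\varepsilon-2^{o(n)}\lambda^n.
\]
The lemma follows because
$\varepsilon\leq2^{-2^{\sqrt n}}=o(\lambda^n)$.
\end{IEEEproof}

\end{document}
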